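# Topology determines plane sextics, but not septics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two reduced plane curves of degree at most six, with arbitrary singularities, have homeomorphic embeddings in $\mathbb P^2$ if and only if they are equisingular deformation equivalent up to complex conjugation. The bound on the degree is optimal: we construct two rigid irreducible septics for which the statement fails. A sextic with a non-simple point is already determined by its combinatorics. A sextic with simple points is determined by the oriented proper homotopy type of its complement, up to Cremona transformations which are biregular on that complement.

---

Artal, Carmona, Cogolludo and Tokunaga proved in [ACCT] that two sextics with singularities $\mathbb A_{15}+\mathbb A_3+\mathbb A_1$ form a Zariski pair: they share their combinatorics but not their embedded topology. They left undecided a second pair, with singularities $2\mathbb A_9+\mathbb A_1$. In both cases the curves lie in components of the equisingular stratum which are distinct and not complex conjugate. We show that in degree six this always forces a Zariski pair, and that in degree seven it does not.

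The closest earlier result is due to Degtyarev [D2]: two sextics with simple singularities are deformation equivalent if the pairs are related by a diffeomorphism which is holomorphic near the singular points. Arbitrary homeomorphisms have been excluded for various particular pairs – cf. [Sh], [D5]. The survey [D4] asks whether inequivalent sextics always differ topologically. It also states that irreducible non-simple sextics are determined by their combinatorics, and poses the reducible case as a problem.

In the opposite direction, complex conjugate curves need not be deformation equivalent – cf. [KK]. Ren and Shustin [RS] ask whether there are irreducible curves with homeomorphic embeddings which remain inequivalent after conjugation. Our septics are such curves, of the lowest possible degree.

We use three techniques.

- *Graph manifolds and double covers.* The end of the complement of a simple sextic determines the resolution graph. This rests on the work of Waldhausen [W1], [W2] and Neumann [N], in the form used by Popescu-Pampu [PP] for links of singularities. It allows us to recover the lattice invariants of [D2].
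- *Periods of del Pezzo surfaces.* As in Degtyarev's treatment of irreducible curves, a non-simple triple point turns a sextic into a trigonal curve. We control its deformations by root subsystems of $\mathbb E_8$.
- *Surgery.* The septics come from dessins d'enfants, following [D3]. The homeomorphism is obtained by Kreck's method [K]. The usual cancellation arguments – cf. [HK] – need a hyperbolic summand, which we do not have. We use strong approximation instead.

We do not decide whether the two septics are PL equivalent, and we do not construct examples in each degree above seven.

In §1 we construct the septics and state the main theorem. Simple sextics are treated in §2 and §3, and the other sextics in §4. In §5 we compute the fundamental groups of the septics. Section §6 contains a lemma on Hermitian forms, which is used in §7 to produce the homeomorphism.

## §1. Definition of the curves

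All curves are reduced. The *combinatorics* of a curve is the weighted dual graph of its minimal embedded resolution, with the strict transforms marked. It is an invariant of the pair $(\mathbb P^2,\mathcal C)$ – cf. [ACT]. Two curves are *deformation equivalent* if they lie in the same connected component of an equisingular stratum.

We write $\mathcal C\approx\mathcal C'$ if $\mathcal C'$ is deformation equivalent to $\mathcal C$ or to $\bar{\mathcal C}$. In that case the pairs are homeomorphic. A sextic is *simple* if all its singular points are of type ADE.

Consider a graph on the sphere. To *graft a lollipop* on an edge, towards an adjacent face, we insert a vertex in the edge and join it by a new edge, the stem, to a small loop inside the face. We start from the graph with two vertices and three edges joining them. Its faces are $\mathsf A,\mathsf B,\mathsf C$, and its edges are accordingly $\mathsf{AB},\mathsf{BC},\mathsf{CA}$.

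**Example 1.1.** Graft three lollipops on $\mathsf{AB}$, towards $\mathsf A,\mathsf B,\mathsf B$ in this order, and one on $\mathsf{BC}$ towards $\mathsf B$. Call the result $\mathrm{Sk}^{(1)}$.

**Example 1.2.** Graft one lollipop on $\mathsf{CA}$ towards $\mathsf A$, two on $\mathsf{AB}$ towards $\mathsf B$, and a fourth on the stem of one of these two. Call the result $\mathrm{Sk}^{(2)}$.

Both graphs are trivalent, with 10 vertices and 15 edges. In both, the faces $\mathsf A,\mathsf B,\mathsf C$ have $8,15,3$ sides and the other four faces are monogons. The graphs are not isomorphic, since only in $\mathrm{Sk}^{(2)}$ is there a vertex adjacent to two loops.

By Riemann's existence theorem, each graph is $j^{-1}[0,1]$ for a rational function $j(x)$ of degree 30. This function has triple zeros at the vertices, takes the value 1 doubly once on each edge, and has a pole of order $n$ in each face with $n$ sides. Place the pole of $\mathsf A$ at infinity. Then
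$$j=4g_2^3/\Delta,\qquad \Delta=4g_2^3+27g_3^2,$$
where $g_2,g_3$ are coprime polynomials of degrees 10 and 15, and $\deg\Delta=22$.

As $x\to\infty$, the difference of two of the roots of $z^3+g_2z+g_3$ has exact order $x$, and the third root lies at a distance of order $x^5$. Translate $z$ by the polynomial part of the mean of the first two. The equation becomes
$$z^3+b(x)z^2+c(x)z+d(x)=0,\qquad \deg b=5,\quad \deg c\le6,\quad \deg d\le7.\tag{1}$$
Let $\mathcal S^{(i)}$ be the projective septic obtained from $\mathrm{Sk}^{(i)}$, with homogenizing variable $y$.

The line $y=0$ meets it transversally at two points, and also at $O=[0:0:1]$, a cusp of topological type $y^4=x^5$. Over a root of $\Delta$ of multiplicity $n$ there is a point $\mathbb A_{n-1}$. So the singular points are $O$, $\mathbb A_{14}$ and $\mathbb A_2$. They are unibranch, hence $\mathcal S^{(i)}$ is irreducible, of genus $15-6-7-1=1$.

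**Proposition 1.3.** *The projective orbit of $\mathcal S^{(i)}$ is a connected component of its equisingular stratum, and $\mathcal S^{(1)}\not\approx\mathcal S^{(2)}$.*

*Proof.* Every curve of the stratum is a singular curve of genus one, so it has finite stabilizer. Thus all orbits have dimension 8 and are closed in the stratum.

Every such curve has an equation (1), whose discriminant has degree at most 22. Consider the open subset where $\deg\Delta=22$ and $g_2,g_3$ are coprime. There the roots of $\Delta$ have multiplicities $15,3,1,1,1,1$. Hence $j$ has degree 30 and at most $10+15+7=32$ points over $\{0,1,\infty\}$. By the Riemann–Hurwitz formula it has no other critical value. There are finitely many such functions up to affine changes of $x$, and each determines the curve up to projective transformation. So the open subset is a finite union of closed orbits, each of which is therefore open.

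Finally, $j$ is intrinsic: it is the $j$-invariant of $O$ and the three remaining points of the curve on a line through $O$. A projective transformation taking $\mathcal S^{(2)}$ to $\mathcal S^{(1)}$ or to its conjugate would identify the two graphs. $\square$

**Main theorem 1.4.**

**(a)** *Let $\mathcal C,\mathcal C'$ be curves of degree at most six. Then $(\mathbb P^2,\mathcal C)$ and $(\mathbb P^2,\mathcal C')$ are homeomorphic if and only if $\mathcal C\approx\mathcal C'$.*

**(b)** *The pairs $(\mathbb P^2,\mathcal S^{(1)})$ and $(\mathbb P^2,\mathcal S^{(2)})$ are homeomorphic. Hence (a) fails in degree seven.*

**(c)** *Non-simple sextics with the same combinatorics are deformation equivalent.*

**(d)** *The complements of two simple sextics $\mathcal C,\mathcal C'$ are related by an orientation-preserving proper homotopy equivalence if and only if $\mathcal C'\approx\mathcal C''$ for some sextic $\mathcal C''$ whose complement is algebraically isomorphic to that of $\mathcal C$. One can take $\mathcal C''=\mathcal C$ if $\mathcal C$ is irreducible or has no triple point. If $\mathcal C$ is irreducible, the condition on orientations can be dropped.*

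**Corollary 1.5.** *The two sextics of type $2\mathbb A_9+\mathbb A_1$ over $\mathbb Q(\sqrt5)$ in [ACCT] form a Zariski pair. So do the Eyral–Oka sextics, as conjectured in [AC].*

Indeed, simple sextics of total Milnor number 19 are projectively rigid – cf. [D4] – and each of these pairs consists of real, projectively inequivalent curves. The main theorem of [ACCT] follows in the same way.

## §2. Some facts about the end of the complement of a simple sextic

Let $\mathcal C$ be a singular simple sextic with $r$ components and total Milnor number $\mu$. Recall that $\mu\le19$. From $\chi(\mathcal C)=\mu-18$ we get
$$b_1(\mathcal C)=19+r-\mu>0.\tag{2}$$

Let $Y\to\mathbb P^2$ be the minimal resolution on which the reduced total transform $D=\bigcup D_v$ has normal crossings. Points $\mathbb A_1$ are not blown up, so the dual graph may have loops. Let $T$ be a regular neighborhood of $D$, let $M=\partial T$, and let $m_v\subset M$ be the oriented meridian of $D_v$.

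A vertex is *branching* if it has positive genus or valence at least three. Over each singular point other than $\mathbb A_1$ there is exactly one branching vertex, a $(-1)$-curve of valence three.

Write the pull-back of $K_{\mathbb P^2}+\frac12\mathcal C$ as
$$K_Y+\sum a_vD_v\equiv0.\tag{3}$$
The components of $\mathcal C$ have $a_v=\frac12$. Since the singularities are simple, all $a_v$ are half-integers smaller than 1, so $a_v\le\frac12$. Exceptional curves over double points have $a_v\le0$.

The non-branching vertices form chains. A chain is *connecting* if it joins two branching vertices, possibly equal, and *dead* otherwise. An edge between branching vertices counts as an empty connecting chain.

**Lemma 2.1.** *Non-branching vertices have self-intersection at most $-2$. There is at least one connecting chain. Cutting $M$ along one torus for each connecting chain gives its JSJ decomposition, and all the pieces are Seifert fibered over hyperbolic orbifolds with boundary.*

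*Proof.* For exceptional curves the first claim follows from minimality. A non-branching component $D_v$ of $\mathcal C$ has no loop, since otherwise it would be all of $D$. If its valence is $\nu$, adjunction and (3) give
$$D_v^2=-4+2\sum_{w\ne v}a_w\,D_w\cdot D_v\le\nu-4.\tag{4}$$
This proves the first claim. As $D$ is not negative semidefinite, branching vertices exist.

Suppose there is no connecting chain. Then the graph is a tree with one branching vertex, which has positive genus by (2). So $\mathcal C$ is a nodal sextic whose graph is a tree. This forces $\mathcal C$ to be smooth, a contradiction.

Each branching vertex $v$ therefore gives a Seifert piece with boundary. Its fiber is $m_v$, and it has one exceptional fiber for each dead chain. The base is hyperbolic unless it is a disk with two cone points of order two. In that case two $(-2)$-curves of valence one are attached to $v$. They are exceptional by (4), so $D_v$ is an exceptional $(-1)$-curve, and this contradicts negative definiteness.

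Finally, the fibers on the two sides of a torus do not match, since their intersection number is the determinant of the chain. $\square$

Thus $M$ is a Haken manifold. We use primes for the objects attached to a second singular simple sextic $\mathcal C'$. By the uniqueness of the decomposition and of the fibrations [W1], a homeomorphism $f:M\to M'$ is isotopic to one respecting pieces and fibers. It induces a bijection $v\mapsto v'$ of branching vertices, with $f(m_v)=m_{v'}^{\epsilon_v}$ and $\epsilon_v=\pm1$.

Orient the torus of a connecting chain from $v$ to $w$ as a boundary component of the piece of $v$. The sign of $m_v\cdot m_w$ is then the same for all chains. Hence $\epsilon_v=\epsilon_w$ if $f$ preserves orientation, and $\epsilon_v=-\epsilon_w$ otherwise.

**Proposition 2.2.** *Let $f$ preserve orientation. After replacing $\mathcal C'$ by its conjugate if necessary, $f$ is isotopic to the restriction of a homeomorphism $(T,D)\to(T',D')$ which preserves the orientations of all components and is the identity in suitable coordinates at each double point. In particular, the weighted graphs are isomorphic.*

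*Proof.* All $\epsilon_v$ are equal, and after conjugation they equal 1. Decompose $M$ further into circle bundles over the branching curves, a thickened torus for each connecting chain, and a solid torus for each dead chain. After an isotopy, $f$ is a bundle map on the former and is linear on the tori of the latter.

Consider a chain with self-intersections $-b_1,\dots,-b_k$ and meridians $u_1,\dots,u_k\in H_1(S^1\times S^1)$. Let $u_0,u_{k+1}$ be the meridians of the adjacent branching vertices. For a dead chain, $u_{k+1}$ is instead the primitive class which dies in the solid torus, with its sign fixed by the orientation. Then
$$u_i\cdot u_{i+1}=1,\qquad u_{i-1}+u_{i+1}=b_iu_i,\qquad b_i\ge2.$$
So the $u_i$ are the lattice points on the compact edges of the convex hull of the nonzero lattice points in the cone spanned by $u_0,u_{k+1}$. Since $f$ respects $u_0$ and $u_{k+1}$, it respects all the $u_i$.

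We may therefore assume that $f$ commutes with the maps $M\to D$ and $M'\to D'$ which collapse the meridians and one torus over each double point. Their mapping cylinders are $T$ and $T'$, and we extend $f$ radially. $\square$

**Lemma 2.3.** *If $m_v$ is conjugate to $m_w^{\pm1}$ in $\pi_1(M)$, then $v=w$.*

*Proof.* In the group of a piece, two distinct conjugates of peripheral subgroups meet in the fiber subgroup. Therefore the fixed set of $m_v$ in the Bass–Serre tree is the star of a vertex, a single edge or a single vertex, according as $v$ is branching, in a connecting chain or in a dead chain. This settles the first case.

In the second case $v,w$ lie in the same chain, and the conjugating element lies in the abelian group of its torus. So $m_v=\pm m_w$ there, and $v=w$.

In the third case the conjugation takes place in one piece. The images of the meridians in the orbifold group are nontrivial rotations, so they belong to the same cone point. The conjugating element is then a power of the exceptional fiber $\gamma$. Since the meridians of the chain are distinct positive powers of $\gamma$, we get $v=w$. $\square$

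**Lemma 2.4.** *If $\mathcal C$ and $\mathcal C'$ are irreducible, then $f$ preserves orientation.*

*Proof.* Suppose not. Then no chain joins a branching vertex to itself. Contract all chains, and let $A$ be the rational intersection matrix of the branching curves. It is nonsingular and has exactly one positive eigenvalue.

The diagonal entries of $A$ are the Euler numbers of the Seifert pieces, relative to the adjacent fibers. The other entries are sums of the numbers $1/|m_v\cdot m_w|$. Hence $A'=-\epsilon A\epsilon$, where $\epsilon=\operatorname{diag}(\epsilon_v)$. It follows that there are exactly two branching vertices.

If both were exceptional, $\mathcal C$ would be rational with two unibranch singular points and no others, against (2). So they are $\mathcal C$ and an exceptional curve $E$, and $\mathcal C$ has a single singular point. The same holds for $\mathcal C'$.

Since $A_{EE}$ and $A'_{E'E'}$ are both negative, $f$ takes the vertex $\mathcal C$ to $E'$. Thus $\mathcal C$ is rational of valence three, and its singular point is $\mathbb D_{18}$. But then $A_{\mathcal C\mathcal C}=-1+\frac78<0$, whereas it must equal $-A'_{E'E'}>0$. $\square$

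## §3. Double covers

Let $X$ be the K3 surface which resolves the double plane branched along a simple sextic. The *homological type* of the sextic is the triple $(H_2(X),h,\sigma)$, where $h$ is the pull-back of the class of a line and $\sigma$ is the set of classes of exceptional curves. The period orients the positive definite planes orthogonal to $h$ and $\sigma$.

By [D2], the homological type together with this orientation determines the deformation class. Complex conjugation keeps the type and reverses the orientation. Hence *simple sextics with isomorphic homological types satisfy $\mathcal C\approx\mathcal C'$.*

*Proof of Theorem 1.4(d).* The "if" part is clear. For the converse, note that the complement has Euler characteristic $21-\mu$. So we may assume that both curves are singular.

Let $W=Y\setminus\operatorname{int}T$. A proper homotopy equivalence of the complements gives a homotopy equivalence of pairs $(W,M)\to(W',M')$. A homotopy equivalence of closed Haken manifolds is homotopic to a homeomorphism [W2]. By Proposition 2.2, possibly after conjugation, we obtain a homotopy equivalence $F:Y\to Y'$ of degree one which restricts to a homeomorphism $(T,D)\to(T',D')$.

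Contract the curves of $Y$ which correspond to the exceptional curves of $Y'\to\mathbb P^2$. The result is a smooth rational surface with $b_2=1$, that is, a plane. The image $\mathcal C''$ of $D$ has the combinatorics of $\mathcal C'$ and the complement of $\mathcal C$.

Now blow up the points of $Y$ where two branches of odd multiplicity in the total transform of $\mathcal C''$ meet. Let $\hat X$ be the double cover branched along the components of odd multiplicity. Do the same for $\mathcal C'$. The map $F$ extends to the blow-ups. It respects meridians, so it lifts to a homotopy equivalence $\hat X\to\hat X'$. The induced isometry of $H_2$ matches the classes of the curves over $D$ with those of the curves over $D'$.

The K3 surface of $\mathcal C''$ is obtained from $\hat X$ by successively contracting $(-1)$-curves over the singular points. Its lattice is the orthogonal complement of the contracted curves, and $\sigma$ consists of the projections of the other exceptional curves. Moreover, $6h$ is the class of the pull-back of $\mathcal C''$. The isometry respects all these data, so $\mathcal C''\approx\mathcal C'$.

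Suppose that $\mathcal C$ has no triple point, and let $a''_v\le\frac12$ be the coefficients of (3) for $\mathcal C''$. Intersecting with a line of the original plane shows that $a''_v=\frac12$ on all components of $\mathcal C$. The exceptional classes are independent, so $a''_v=a_v$ for all $v$. The only vertices with $a_v=\frac12$ are the components of $\mathcal C$. Hence the two contractions coincide.

Finally, suppose that $\mathcal C$ is irreducible. Then so is $\mathcal C'$, as $H_1(W)$ is finite, and Lemma 2.4 takes care of the orientation. By Hemmig's theorem [H], irreducible curves of degree at most seven with isomorphic complements are projectively equivalent. So we can take $\mathcal C''=\mathcal C$. $\square$

*Proof of Theorem 1.4(a) for simple sextics.* A homeomorphism of $\mathbb P^2$ preserves orientation. If it takes $\mathcal C$ to $\mathcal C'$, it takes small meridians at generic points of $\mathcal C$ to meridians of $\mathcal C'$, up to inversion and homotopy near $\mathcal C'$. By Lemma 2.3, the isomorphism of graphs above takes components of $\mathcal C$ to components of $\mathcal C'$. Thus $\mathcal C''=\mathcal C$. $\square$

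## §4. Sextics with a non-simple point

Curves of degree at most five are determined up to deformation by their combinatorics [D1]. So Theorem 1.4(c), which we now prove, also completes the proof of (a).

### 4.1. A point of multiplicity at least four

This case goes back to [D1]; we recall the argument. Place the point at $[0:0:1]$, remove the lines of $\mathcal C$ through it, and mark the corresponding points of the pencil $\mathbb P^1$. The remaining equation has degree at most two in $z$. If this degree is at most one, the combinatorics only prescribes the multiplicities and marks of the roots of the leading coefficient, and the family is irreducible.

Otherwise the equation is $az^2+2bz+c$, with binary forms having no common root. Put $\Delta=b^2-ac$, and attach to each point of $\mathbb P^1$ the pair $(k,l)=(\operatorname{ord}a,\operatorname{ord}\Delta)$. After blowing up the multiple point, the curve has a point $\mathbb A_{l-1}$ on the corresponding fiber if $l>0$, and meets the exceptional section there with multiplicity $k$.

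An unmarked pair $(1,1)$ splits equisingularly into $(1,0)$ and $(0,1)$. Once this is done, the combinatorics determines the list of pairs and marks.

Given $a$ and $\Delta$, the form $b$ is any solution of $b^2\equiv\Delta \bmod a$, subject to an open condition. At a root of $a$ the solutions form one affine space if $l\ge k$. If $l<k$, then $l$ is even and they form two, indexed by a sign of $\sqrt\Delta$. If $\Delta$ is a square, the signs are prescribed by the combinatorics. If not, each sign can be changed separately by moving its point around a root of $\Delta$ of odd order. So the family is connected.

### 4.2. A non-simple triple point

Such a point $P$ has an infinitely near triple point. If $P=[0:0:1]$ has tangent $y=0$, the equation of $\mathcal C$ is $G(x,y,yz)=0$, where $G(x,y,w)$ has degree six for the weights $(1,1,2)$ and is monic in $w$. Thus $G$ defines a trigonal curve $B$ in the quadric cone $\mathbb P(1,1,2)$.

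Let $\Phi$ be the generator $y=0$, and let $Q=[1:0:0]\in\Phi$. The plane blown up at the two triple points is the resolved cone blown up at $Q$. The line $y=0$ is the exceptional curve over $Q$, and its multiplicity in $\mathcal C$ is that of $B$ at $Q$. Hence $Q\notin\operatorname{Sing}B$, and the combinatorics of $(\mathcal C,P)$ is equivalent to that of $(B,\Phi,Q)$. We must show that the triples with given combinatorics form a connected family.

Suppose first that $G=\prod_{i=1}^3(w-q_i)$. This includes the case where $B$ has a non-simple point. The differences of the $q_i$ are nonzero quadratic forms $d_1,d_2,d_3$ with sum zero. There are three possibilities:

- The $d_i$ are multiples of one quadratic form.
- One has $d_i=\ell\ell_i$, with pairwise independent linear forms $\ell_i$.
- The $d_i$ define three distinct fibers of a double cover $\mathbb P^1\to\mathbb P^1$.

The combinatorics says which case occurs, which $d_i$ are squares, which vanish on $\Phi$, and which component, if any, contains $Q$. In each case this only prescribes coincidences among freely moving points of a line. So the family is connected.

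From now on $B$ has simple singularities and at most two components. The double cover of the cone branched along $B$ and the vertex resolves to a weak del Pezzo surface $S$ of degree one. Its $(-2)$-curves span a root lattice $R\subset K_S^\perp=\mathbb E_8$, whose type is that of $\operatorname{Sing}B$. We use the following known facts.

**(i)** The quotient $\mathbb E_8/R$ is the Mordell–Weil group of the anticanonical pencil. Its elements of order two correspond to the components of $B$ which are sections, and its torsion injects into the group of every fiber. In our case the torsion is cyclic of order $1,2,3,4$ or $6$, unless $R=2\mathbb A_4$ or $4\mathbb A_2$ – cf. [OS].

**(ii)** For $R=2\mathbb A_4$ or $4\mathbb A_2$ the surface is unique [MP]. It is the modular surface of $\Gamma_1(5)$ or $\Gamma(3)$, whose automorphisms permute transitively the singular fibers of each type.

**(iii)** Up to $W(\mathbb E_8)$, the sublattice $R$ is determined by its type, except for
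$$4\mathbb A_1,\quad \mathbb A_3+2\mathbb A_1,\quad \mathbb A_5+\mathbb A_1,\quad 2\mathbb A_3,\quad \mathbb A_7.\tag{5}$$
Each of these has two classes, with torsion $0$ and $\mathbb Z/2$ – cf. [Dy], [OS]. Thus the combinatorics of $B$ determines the class of $R$.

**(iv)** Let $\Gamma\in|-K_S|$ be irreducible. Restriction defines $\chi:\mathbb E_8\to\operatorname{Pic}^0\Gamma$, and the roots in $\ker\chi$ are those of $R$. Every $\chi$ is obtained by blowing up eight smooth points of the plane cubic $\Gamma$, possibly infinitely near, which $\chi$ determines up to a common translation of order dividing three. The pair $(S,\Gamma)$ depends only on $\Gamma$ and the $W(\mathbb E_8)$-orbit of $\chi$ – cf. [Me], [FM].

**Lemma 4.1.** *Fix $R\subset\mathbb E_8$ other than $2\mathbb A_4,4\mathbb A_2$, and fix whether $\Gamma$ is smooth, nodal or cuspidal. Then the pairs $(\Gamma,\chi)$ giving $R$ are parametrized, up to isomorphism, by an irreducible variety.*

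*Proof.* The possible $\chi$ form a Zariski open subset of $\operatorname{Hom}(\mathbb E_8/R,\operatorname{Pic}^0\Gamma)$. The components of this group are indexed by the restriction of $\chi$ to the torsion $\mathbb Z/n$, and this restriction is injective by (i).

Elliptic curves with a point of order $n$ form an irreducible family. In $\mathbb C^*$, an element of order $n\in\{1,2,3,4,6\}$ is unique up to inversion, which is an automorphism of the nodal cubic. In the cuspidal case $n=1$. $\square$

We now distinguish three positions of $\Phi$. If $Q\notin B$, its choice does not affect connectedness.

*Case 1: $\Phi$ contains no singular point of $B$.* Take for $\Gamma$ the preimage of $\Phi$. It is smooth, nodal or cuspidal according as $B\cap\Phi$ has three, two or one points. By Lemma 4.1 and (ii)–(iv), the pairs $(B,\Phi)$ form a connected family.

If $\Phi$ is tangent to $B$, a point $Q\in B$ is determined by its contact order. If $\Phi$ is transversal, we can move $Q$, together with $\Phi$, along its component of $B$. This component is determined by its degree.

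*Case 2: $\Phi$ meets $B$ at a singular point $s$, with intersection number equal to the multiplicity of $s$.* There is at most one choice of $Q\in B$. The condition on $\Phi$ is Zariski open. Write $R=R_s\oplus R'$. By (ii) and Lemma 4.1, applied to an auxiliary smooth $\Gamma$, it suffices to show that the combinatorics determines the $W(\mathbb E_8)$-class of $(R,R_s)$.

This follows from (iii) unless $R'$ has a component of the same type as $R_s$. In that case $R_s$ is $\mathbb A_1,\mathbb A_2,\mathbb A_3,\mathbb A_4$ or $\mathbb D_4$. It is unique up to conjugacy, and the roots orthogonal to it form $\mathbb E_7,\mathbb E_6,\mathbb D_5,\mathbb A_4$ or $\mathbb D_4$, respectively. By [Dy], the class of $R'$ in this system is determined by its type, with the following exceptions, each having two classes.

- $R'=\mathbb A_3$ in $\mathbb D_5$, or $R'=3\mathbb A_1$, $\mathbb A_3+\mathbb A_1$ in $\mathbb E_7$. Here $R$ is in (5), so the two classes correspond to the two classes of $R$.
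- $R'=4\mathbb A_1$, $\mathbb A_3+2\mathbb A_1$, $\mathbb A_5+\mathbb A_1$ in $\mathbb E_7$. These are the two classes of $R'$ in (5), and they differ by the 2-torsion of $\mathbb E_8/R'$. Such torsion corresponds to a section of order two meeting the identity component over $\Phi$. It exists exactly when some component of $B$ is a section avoiding $s$.

*Case 3: $\Phi$ meets $B$ with multiplicity three at a double point.* The point is $\mathbb A_1$ or $\mathbb A_2$, and $Q\notin B$. In the chart $y=1$, after normalizing coordinates, $B$ is an arbitrary fiber of the miniversal deformation of $w^3+wx^3$ or of $w^3+x^4$. These are $\mathbb E_7$ and $\mathbb E_6$.

The base of this deformation is the quotient of the Cartan algebra by the Weyl group, and the singularities of a fiber are given by the roots vanishing at the corresponding point [Sl]. So each conjugacy class of parabolic subsystems gives an irreducible equisingular family. The class is determined by its type, except for $3\mathbb A_1$, $\mathbb A_3+\mathbb A_1$ and $\mathbb A_5$ in $\mathbb E_7$, which have two classes each [Dy].

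The reducible curves of these three types are $w(w^2+a(x)w+f(x))=0$, where $\deg a\le1$ and the cubic $f$ has root multiplicities $(1,1,1)$, $(2,1)$ or $(3)$. For each type they form a nonempty irreducible family. Hence exactly one of the two classes consists of reducible curves, and the combinatorics tells the classes apart.

This proves Theorem 1.4(c) and (a). $\square$

## §5. Computation of $\pi_1(\mathbb P^2\setminus\mathcal S^{(i)})$

**Proposition 5.1.** *Both groups are cyclic of order seven.*

*Proof.* By the Zariski–van Kampen theorem, the group is generated by three meridians in a vertical line of the chart (1). We read some braid monodromy relations from the graph, as in [D3].

One has $j(x)\in[0,1]$ exactly when the triangle of roots of (1) has at least two shortest sides. So over each open face there is a unique shortest side. Where $j=1$, the roots are collinear and equally spaced.

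Number the 15 sides of $\mathsf B$ consecutively. Over the point $j=1$ of side 0, take a standard basis $a_1,a_2,a_3$ such that $a_2,a_3$ surround the two roots which are closest over $\mathsf B$. Passing to the next side performs a half twist on these two roots. Up to simultaneous conjugation, the standard basis over side $k$ is therefore $a_1,x_k,x_{k+1}$, where
$$x_0=a_2,\qquad x_1=a_3,\qquad x_{k+1}x_k=a_3a_2.$$

The monodromy around $\mathsf B$ gives $x_{15}=x_0$. If side $k$ is a loop, the monodromy around its monogon is the half twist on the first two roots, and it gives $a_1=x_k$. By the recursion, an equality $x_k=x_l$ makes the whole sequence periodic with period $k-l$.

In $\mathrm{Sk}^{(1)}$, the two consecutive lollipops towards $\mathsf B$ have loops whose numbers differ by 4. In $\mathrm{Sk}^{(2)}$, differences 3 and 5 occur. Since $\gcd(4,15)=\gcd(3,5)=1$, in both cases $a_1=a_2=a_3$. So the group is cyclic, and equals $H_1=\mathbb Z/7$. $\square$

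## §6. Hermitian forms

Let $p$ be an odd prime, $\pi=\langle t\mid t^p\rangle$ and $\Lambda=\mathbb Z[\pi]$, with involution $\bar t=t^{-1}$. The augmentation $\varepsilon:\Lambda\to\mathbb Z$ has kernel $I$, generated by $\tau=t-t^{-1}$. Put $\mathcal O=\Lambda/\operatorname{Ann}(\tau)=\mathbb Z[\zeta_p]$, and let $\mathcal O^+$ be its real subring. A subscript $\ell$ denotes tensor product with $\mathbb Z_\ell$.

Hermitian forms are linear in the first variable. A possibly degenerate form is *admissible* if its values generate $I$ and it becomes indefinite under some substitution $t\mapsto e^{2\pi ik/p}$.

**Proposition 6.1.** *Let $(N,\lambda)$ be the hyperbolic Hermitian $\Lambda$-module of rank $2n$. Let $V\subset N$ be a free direct summand of rank $n$ on which $\lambda$ is admissible. Then $N=V\oplus F$ for some free Lagrangian $F$.*

*Proof.* Since $N$ is hyperbolic, we can write $\lambda|_V=\theta+\theta^*$. Identify $N$ with the hyperbolic module on $V$. The graph of $\theta$ gives a second isometric embedding $\iota:V\to N$, whose image has a free Lagrangian complement. The orthogonal complement $V_1$ of $\iota V$ is the graph of $-\theta^*$. It is isometric to $(V,-\lambda)$, so it is admissible.

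It suffices to find an isometry $g$ of $N$ such that $g\iota$ is the inclusion. Over a semiperfect ring, every isometry between summands of a unimodular quadratic module extends to the whole module [F]. So there are solutions $g_{\mathbb Q}$ over $\Lambda\otimes\mathbb Q$ and $g_\ell$ over each $\Lambda_\ell$.

Let $G$ be the algebraic $\mathbb Q$-group of isometries of $N\otimes\mathbb Q$ fixing $\iota V$ pointwise. Let $\det_\zeta$ be the determinant on the factor $\mathbb Q(\zeta_p)$. We first multiply our solutions on the right by elements of $G$ so that all have $\det_\zeta=1$.

*Over $\mathbb Q$ and at $\ell\ne p$.* Here $\Lambda_\ell=\mathbb Z_\ell\times\mathcal O_\ell$, and $\mathcal O_\ell$ is étale over $\mathcal O_\ell^+$. The form on $V_1\otimes\mathcal O_\ell$ is nonzero modulo every maximal ideal of $\mathcal O_\ell^+$. Hence it has a vector $x$ of unit square. For every $\eta$ of norm one, the isometry
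$$z\mapsto z+(\eta-1)\frac{\lambda(z,x)}{\lambda(x,x)}\,x$$
is integral, fixes $\iota V$, and has determinant $\eta$. The same works over $\mathbb Q$.

*At $p$.* The element $\delta=\det g_p$ satisfies $\delta\bar\delta=1$. We may assume $\varepsilon(\delta)=1$, by composing $\iota$ at the outset with the interchange of one hyperbolic pair. Then $u=(1+\bar\delta)/2$ is a unit of the form $1+a\tau$, and $u/\bar u=\delta^{-1}$.

On $(V_1)_p$ write $\lambda=\tau\omega$, where $\omega$ is skew-Hermitian with values in $\mathcal O_p$. Choose $x,y$ with $\omega(x,y)=1$. Then $\omega(x,x)=\tau\alpha$ and $\omega(y,y)=\tau\beta$ with $\alpha,\beta\in\mathcal O_p^+$. For $s\in\mathcal O_p^+$,
$$\omega(x+\tau sy,\,x+\tau sy)=\tau(\alpha-2s-\tau^2\beta s^2).$$
By Hensel's lemma we can make $x$ isotropic. After rescaling, we treat $y$ in the same way. Thus we may assume $\lambda(x,x)=\lambda(y,y)=0$ and $\lambda(x,y)=\tau$.

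Put $b=-\bar a/\bar u$. Since $a+\bar b+a\bar b\tau=0$, the map
$$z\mapsto z+a\lambda(z,y)\,x+b\lambda(z,x)\,y$$
is an isometry of $N_p$. It fixes $\iota V$, and multiplies $x$ by $u$ and $y$ by $\bar u^{-1}$. Its $\det_\zeta$ is the image of $\delta^{-1}$, as required.

*Approximation.* Let $L$ be the quotient of $V_1\otimes_\Lambda\mathbb Q(\zeta_p)$ by its radical. At the trivial character $\iota V$ is Lagrangian, so that factor of $G$ is unipotent. Hence $G^1=\ker\det_\zeta$ is the semidirect product of a unipotent group and the restriction of scalars of $SU(L)$.

The latter group is simply connected and almost $\mathbb Q$-simple. Its group of real points is not compact, by admissibility. By strong approximation [PR, Theorem 7.12], $G^1(\mathbb Q)$ is dense in the finite adelic points of $G^1$.

For almost all $\ell$ we take $g_\ell=g_{\mathbb Q}$, so that $(g_{\mathbb Q}^{-1}g_\ell)_\ell$ is such an adelic point. Choose $\gamma\in G^1(\mathbb Q)$ so close to it that $g_\ell^{-1}g_{\mathbb Q}\gamma$ preserves $N_\ell$ for every $\ell$. Then $g=g_{\mathbb Q}\gamma$ preserves $N$ and is the required isometry. $\square$

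## §7. Cyclic covers

Let $\mathcal C$ be an irreducible curve of odd prime degree $p$ and genus $g>0$. Assume that each singular point has topological type $x^a=y^b$, with $a,b,p$ pairwise coprime. Let $T$ be a regular neighborhood of $\mathcal C$, let $W$ be its exterior, and put $M=\partial W$. Assume also that $\pi_1(W)=\pi$, where $t$ is a meridian. Let $\lambda$ be the equivariant intersection form on $P=H_2(W;\Lambda)$.

**Theorem 7.1.** *Let $\mathcal C,\mathcal C'$ be two such curves with the same degree and singularities. If $\lambda$ is indefinite at some $p$-th root of unity, then $(\mathbb P^2,\mathcal C)$ and $(\mathbb P^2,\mathcal C')$ are homeomorphic.*

We need two lemmas. Let $\Sigma$ be $\mathcal C$ with small neighborhoods of its singular points removed. Then $M$ is the union of a circle bundle $M_0\to\Sigma$ and the exteriors of the local knots.

**Lemma 7.2.** *The values of $\lambda$ generate $I$.*

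*Proof.* The map $H_2(W)\to H_2(\mathbb P^2)$ is zero. So the ordinary intersection form of $W$ vanishes, and the values lie in $I$.

The $p$-fold branched covers of the local knots are Brieskorn homology spheres. Hence $H_1(M;\Lambda)$ is generated by the homology of the cover of $M_0$. There $t$ acts by rotating the fibers, so $I$ annihilates $H_1(M;\Lambda)$. The exact sequence
$$P\xrightarrow{\ \lambda\ }P^*\longrightarrow H_1(M;\Lambda)$$
shows that the values of $\lambda$ generate an ideal containing $IJ$, where $J$ is generated by the values of all linear forms on $P$.

It remains to see that $J=\Lambda$. Since the complement is affine, $W$ has the homotopy type of a finite 2-complex. Also $\chi(W)=2g+1$. So $P$ has rank $2g$ at the trivial character and $2g+1$ at the others. For $\ell\ne p$ the module $P_\ell$ is projective, and therefore $J_\ell=\Lambda_\ell$.

Since $H_2(\pi)=0$, a primitive 2-cycle of the complex lifts to an element of $P$. Some cellular coordinate of the lift has augmentation prime to $p$. Hence $J_p=\Lambda_p$ as well. $\square$

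As $p$ is odd, $W$ has a unique spin structure.

**Lemma 7.3.** *There is an orientation-preserving homeomorphism $(T,\mathcal C)\to(T',\mathcal C')$ whose restriction $M\to M'$ is a diffeomorphism respecting the induced spin structures and the homomorphisms to $\pi$.*

*Proof.* Identify the cones at corresponding singular points. Relative to the Seifert framings, both circle bundles have Euler number $p^2$. So any orientation-preserving diffeomorphism $\Sigma\to\Sigma'$ compatible with these identifications extends to the neighborhoods.

The spin structure of $W$ does not extend over a meridian disk. Its restriction to $M_0$ is therefore the pull-back of a spin structure $s$ on $\Sigma$, and $s$ determines it on all of $M$.

Perturb $\mathcal C$ to a smooth curve, the union of $\Sigma$ and the Milnor fibers. The same construction extends $s$ over this curve. Its Arf invariant depends only on $p$, since all smooth curves of degree $p$ are isotopic. The contribution of each Milnor fiber depends only on the singularity. Hence $s$ and $s'$ bound on each boundary circle and have the same Arf invariant. We can thus choose $\Sigma\to\Sigma'$ to match them.

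The two homomorphisms $H_1(M)\to\pi$ now differ by a homomorphism defined on $H_1(\mathcal C)$. We remove the difference by rotating the fibers of $M_0$ by a map $\Sigma\to S^1$ which is trivial near the boundary. This does not change spin structures pulled back from $\Sigma$. $\square$

*Proof of Theorem 7.1.* Identify the boundaries by Lemma 7.3. It suffices to extend this identification to a homeomorphism $W\to W'$. Cobordisms will be relative to $M$, and homology will have coefficients in $\Lambda$.

*Step 1: a half-rank summand.* This is the construction of [K], which we spell out. The closed spin manifold $W\cup_M-W'$ maps to $B\pi$ and has signature zero. Since $p$ is odd, $\Omega_4^{\rm Spin}(B\pi)=\mathbb Z$ is detected by the signature. So there is a spin cobordism $Z$ from $W$ to $W'$ over $B\pi$. After surgery on circles, $\pi_1(Z)=\pi$.

Choose disjoint embedded 2-spheres in $Z$, say $n$ of them, generating $H_2(Z)$. Their normal bundles are trivial. Let $Z_1$ be a regular neighborhood of $W$, these spheres, and arcs joining them to $W$. Its exterior $Z_0$ is a cobordism from $W^+=W\#n(S^2\times S^2)$ to $W'$, and all these spaces have fundamental group $\pi$. We have $H_2(W^+)=P\oplus N$, with $N$ hyperbolic of rank $2n$.

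By excision, $(Z_0,W^+)$ has no homology in degrees at most two. By duality, it has no cohomology in degrees at least four, with any coefficients. So $V=H_3(Z_0,W^+)$ is stably free, hence free, because $\Lambda$ is commutative of dimension one. Its rank is $n$, since $\chi(Z)=\chi(W)=\chi(W')$.

The map $N\to H_2(Z_0)$ is onto: the pushed-off spheres generate $H_2(Z)$, and their meridian spheres generate the kernel of $H_2(Z_0)\to H_2(Z)$. Write the boundary map as $(\alpha,\beta):V\to P\oplus N$. By exactness, $\alpha$ is onto.

The composite $N\to H_2(Z_0)\to H_2(Z_0,W')\cong V^*$ is also onto, and it is the adjoint of $\beta$. So $\beta$ embeds $V$ as a direct summand of $N$.

Classes which bound in $Z_0$ have zero intersection in $W^+$. Hence the form of $N$ restricts on $V$ to $-\alpha^*\lambda$. By Lemma 7.2 and the hypothesis, this form is admissible. Proposition 6.1 gives a free Lagrangian $F$ with $N=\beta V\oplus F$.

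*Step 2: an $h$-cobordism.* Finite groups are good in the sense of Freedman. By the sphere embedding theorem [FQ], a basis of $F$ is represented by disjoint, framed, locally flat spheres in $W^+$ with geometric duals. Let $W_F$ be the result of surgery on them; it has fundamental group $\pi$.

The union of the trace of this surgery with $Z_0$ is a cobordism from $W_F$ to $W'$. Its relative chain complex is equivalent to the pairing map $V\to F^*$, which is an isomorphism. So it is an $h$-cobordism.

On the other hand, $Z_1$ together with the same trace is a normal cobordism over $W$, from the identity to a homotopy equivalence $W_F\to W$. This is Wall's realization construction. For groups of odd order, the surgery groups $L_5^h$ and $L_5^s$ vanish [B]. Hence $W_F$ is $h$-cobordant to $W$, and so is $W'$.

*Step 3: torsion.* Let $\kappa$ be the torsion of an $h$-cobordism from $W$ to $W'$. By the duality formula, the induced equivalence $W'\to W$ has torsion $\bar\kappa-\kappa$. This is zero, because the involution on $\operatorname{Wh}(\pi)$ is trivial [Mi].

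So the $h$-cobordism is a normal cobordism between simple homotopy equivalences. As $L_5^s(\Lambda)=0$, surgery turns it into an $s$-cobordism. By the topological $s$-cobordism theorem for good groups [FQ], it is a product relative to $M$. $\square$

*Proof of Theorem 1.4(b).* The septics have genus one and cusps of types $(4,5)$, $(2,15)$ and $(2,3)$. Their groups are cyclic by Proposition 5.1. It remains to check that $\lambda$ is indefinite at some seventh root of unity.

At $e^{2\pi ik/7}\ne1$ the form is nondegenerate of rank three, by the proof of Lemma 7.2. The signature formula for cyclic branched covers – cf. [G] – gives its signature as
$$1-2k(7-k)-\sum\sigma_{a,b}(k/7).$$
Here the sum runs over the cusps, and $\sigma_{a,b}(\xi)$ is the Tristram–Levine signature of the torus knot. It is obtained by counting the numbers $i/a+j/b$, for $0<i<a$ and $0<j<b$, with sign $-1$ if they lie in $(\xi,\xi+1)$ and $+1$ otherwise.

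Take $k=3$. The only numbers outside $(3/7,10/7)$ are $31/20$, for the cusp $(4,5)$, and $43/30$, for the cusp $(2,15)$. So the local signatures are $-10$, $-12$ and $-2$, and the signature of $\lambda$ is $1-24+24=1$.

A nondegenerate form of rank three and signature one is indefinite. Theorem 7.1 gives the homeomorphism, while $\mathcal S^{(1)}\not\approx\mathcal S^{(2)}$ by Proposition 1.3. $\square$
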